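\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{assumption}{Assumptions}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}_{c}^{\infty}}
\newcommand{\dd}{\,\mathsf{d}}

\begin{document}

\title[Semilinear fractional equations without linearization]{Uniqueness in an inverse problem for semilinear fractional equations: a proof without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 35R30}
\keywords{fractional Laplacian, fractional Calder\'on problem, semilinear equations, maximum principle, antilocality.}

\begin{abstract}
Kow, Ma and Sahoo proved that small exterior measurements determine the jet at zero of the nonlinear term in a semilinear fractional heat equation. We give a short, self-contained proof which needs no linearization, no Runge approximation and no Carleman estimate. It recovers the nonlinear term itself near zero, assuming only Lipschitz continuity. A variant proves their theorem for the fractional wave equation.
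\end{abstract}

\maketitle

\section{Introduction and main results}

This note is about recovering a nonlinear term in a fractional heat or wave equation from exterior measurements. The linear elliptic model for such problems was solved by Ghosh, Salo and Uhlmann \cite{GSU20}. They derived a unique continuation property of $(-\Delta)^s$ from Carleman estimates, and a Runge approximation theorem from that property.

Nonlinear terms are usually recovered by differentiating the measurements with respect to the data, either once \cite{Isa93} or several times \cite{KLU18,LLLS21}. Kow, Ma and Sahoo \cite{KMS} combined repeated differentiation with the two tools of \cite{GSU20}, and obtained the Taylor coefficients of the nonlinear term one at a time. We show that one explicit subsolution gives all of them at once.

Let $n\ge1$, $0<s<1$ and $T>0$. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and write $\Omega^e=\R^n\setminus\overline\Omega$ and $A_T=(0,T)\times A$. Let $V,W$ be nonempty open sets whose closures lie in $\Omega^e$. For $f\in\Cc(W_T)$ consider
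\begin{equation}\label{eq:heat}
\begin{cases}
\partial_tu+(-\Delta)^su+q(t,x,u)=0&\text{in }\Omega_T,\\
u=f&\text{in }\Omega^e_T,\\
u(0,\cdot)=0&\text{in }\Omega,
\end{cases}
\end{equation}
where $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$. The real function $q(t,x,z)$ is defined for $z\in I=(-\delta,\delta)$ and is measurable in $(t,x)$. The hypotheses of \cite{KMS}, for an integer $m\ge2$, are as follows.

\begin{assumption}
The function $q$ satisfies:
\begin{enumerate}
\item[(Q.1)] $q(t,x,\cdot)\in\mathcal C^{m+1}(I)$ for every $(t,x)\in\Omega_T$;
\item[(Q.2)] $q(\cdot,0)=0$ in $\Omega_T$;
\item[(Q.3)] $\sup\{|\partial_zq(t,x,z)|:(t,x)\in\Omega_T,\ |z|\le\epsilon\}\to0$ as $\epsilon\to0$;
\item[(Q.4)] there are constants $M_k>0$ with $|\partial_z^kq|\le M_k$ on $\Omega_T\times I$ for $2\le k\le m+1$.
\end{enumerate}
\end{assumption}

They give $\partial_zq(\cdot,0)=0$ and $|\partial_zq|\le L:=M_2\delta$. Hence
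\begin{equation}\label{eq:Lip}
q(t,x,0)=0,\qquad|q(t,x,z)-q(t,x,z')|\le L|z-z'|.
\end{equation}
Under \eqref{eq:Lip}, problem \eqref{eq:heat} has at most one solution $u$, and it has one if $\|f\|_{L^\infty}<\delta e^{-LT}$; see Proposition~\ref{prop:forward}. Whenever $u$ exists, the Dirichlet-to-Neumann map (DN-map) is defined by
\[
\Lambda_q^{\rm heat}(f):=(-\Delta)^su\big|_{V_T}.
\]
As in \cite{KMS}, the size of the data is measured by
\[
\|f\|_{\rm ext}^2:=\|f\|^2_{L^\infty(0,T;H^s(\R^n))\cap L^\infty(\R^n_T)}+\|(-\Delta)^sf\|^2_{L^2(\Omega_T)}.
\]
The result to be proved is \cite[Theorem~1.1]{KMS}.

\begin{thm}[Global uniqueness from DN-map]\label{thm:heat}
Let $q_1,q_2$ satisfy {\rm(Q.1)--(Q.4)}, and let $\epsilon_0>0$ be arbitrary. Suppose that $\Lambda^{\rm heat}_{q_1}(f)=\Lambda^{\rm heat}_{q_2}(f)$ for every $f\in\Cc(W_T)$ with $\|f\|_{\rm ext}\le\epsilon_0$ at which both maps are defined. Then, for a.e.\ $(t,x)\in\Omega_T$,
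\begin{equation}\label{eq:jet}
\partial_z^kq_1(t,x,0)=\partial_z^kq_2(t,x,0),\qquad k=0,1,\dots,m.
\end{equation}
If $q_1,q_2$ are also analytic in $z$, then $q_1(t,x,\cdot)=q_2(t,x,\cdot)$ on $I$ for a.e.\ $(t,x)\in\Omega_T$.
\end{thm}

\begin{rem}
Changing $q$ on a null set of points $(t,x)$ does not change the DN-map. The conclusions, here and in \cite{KMS}, must therefore be read almost everywhere. Each identity holds everywhere if its two sides are continuous in $(t,x)$.
\end{rem}

We obtain Theorem~\ref{thm:heat} from a stronger statement in which no derivative of $q$ appears.

\begin{thm}[Recovery near zero from one-dimensional measurements]\label{thm:local}
Let $q_1,q_2$ satisfy \eqref{eq:Lip} for some $L>0$, and let $K\subset\Omega_T$ be compact. There is $g\in\Cc(W_T)$, depending on $q_1,q_2$ only through $L$, such that the following holds for all small $r>0$. If $\Lambda^{\rm heat}_{q_1}(\epsilon g)=\Lambda^{\rm heat}_{q_2}(\epsilon g)$ for $|\epsilon|\le r$, then
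\begin{equation}\label{eq:local}
q_1(t,x,\cdot)=q_2(t,x,\cdot)\ \text{ on }[-r,r]\qquad\text{for a.e. }(t,x)\in K.
\end{equation}
\end{thm}

The idea is this. The kernel of $(-\Delta)^s$ has a strict sign, so a large exterior bump $g$ turns a cutoff function for $K$ into a subsolution. As a result, at points of $K$ the solutions with data $\epsilon g$, $|\epsilon|\le r$, pass through every value in $[-r,r]$. Equal measurements force equal solutions, so $q_1$ and $q_2$ agree at all these values.

The method also applies to the wave equation
\begin{equation}\label{eq:wave}
\begin{cases}
\partial_t^2u+(-\Delta)^su+q(t,x,u)=0&\text{in }\Omega_T,\\
u=f&\text{in }\Omega^e_T,\\
u(0,\cdot)=\partial_tu(0,\cdot)=0&\text{in }\Omega,
\end{cases}
\end{equation}
with $\Lambda_q^{\rm wave}(f):=(-\Delta)^su|_{V_T}$. It yields \cite[Theorem~1.3]{KMS}.

\begin{thm}[Global uniqueness for the wave equation]\label{thm:wave}
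Let $n=1$ and $1/2<s<1$, and let $\Omega\subset\R$ be any bounded open set. Then Theorem~\ref{thm:heat} holds with $\Lambda^{\rm wave}$ in place of $\Lambda^{\rm heat}$.
\end{thm}

The closest earlier argument is that of Li \cite{Li22}, for \eqref{eq:heat} with a finite sum of power nonlinearities. Li deduces $u_1=u_2$ and $q_1(\cdot,u_1)=q_2(\cdot,u_1)$ from unique continuation, and we use the same observation. Li then finds the coefficients inductively by first order linearization and Runge approximation; none of this is needed for Theorem~\ref{thm:heat}. For fractional elliptic equations, Lai and Lin \cite{LL19} determine $q$ on the set of values taken by solutions, and Lin and Liu \cite{LL23} recover polynomial nonlinearities without linearizing. Polyhomogeneous terms in fractional wave equations are treated in \cite{LTZ24}.

Filling an interval with the values of a one-parameter family of solutions is a known device for local equations. Kian and Uhlmann \cite{KU20} use it for the classical heat equation, where their lower bound on the solutions involves a second linearization and the Harnack inequality. We get the lower bound by adding a distant bump, as is customary in barrier constructions for nonlocal operators \cite{RS14,Ros16}. Finally, we need unique continuation only for functions supported in $\overline\Omega$, where it is elementary and goes back to Riesz \cite{Rie38}. The contribution of this note is the short proof obtained by combining these ideas, together with Theorem~\ref{thm:local}.

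Section~\ref{sec:forward} treats the forward problem and Section~\ref{sec:anti} proves the antilocality lemma. Theorems~\ref{thm:heat} and~\ref{thm:local} are proved in Section~\ref{sec:inverse}, and Theorem~\ref{thm:wave} in Section~\ref{sec:wave}. Only textbook facts are used without proof.

\section{The forward problem for the fractional diffusion equation}\label{sec:forward}

\subsection{Fractional Sobolev spaces}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. There is a constant $c=c(n,s)>0$ such that
\begin{equation}\label{eq:form}
\mathcal E(v,w):=\langle(-\Delta)^sv,w\rangle=\frac c2\iint_{\R^n\times\R^n}\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{n+2s}}\dd x\dd y
\end{equation}
for $v,w\in H^s(\R^n)$, and $H^s(\R^n)$ consists of those $v\in L^2(\R^n)$ for which the double integral with $w=v$ is finite \cite[Section~3]{DNPV12}. In particular,
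\begin{equation}\label{eq:kernel}
(-\Delta)^sv(x)=-c\int_{\R^n}\frac{v(y)}{|x-y|^{n+2s}}\dd y\qquad\text{for }x\notin\operatorname{supp}v.
\end{equation}

Let $\tilde H^s(\Omega)$ be the closure of $\Cc(\Omega)$ in $H^s(\R^n)$, and let $H^{-s}(\Omega)$ be its dual. For Lipschitz $\Omega$, the space $\tilde H^s(\Omega)$ consists of all functions in $H^s(\R^n)$ supported in $\overline\Omega$ \cite[Chapter~3]{McL00}. For any bounded open $\Omega$ it embeds compactly in $L^2(\Omega)$. Hence $L^2(\Omega)$ has an orthonormal basis of eigenfunctions $e_k\in\tilde H^s(\Omega)$, with $\mathcal E(e_k,\cdot)=\lambda_k(e_k,\cdot)$ on $\tilde H^s(\Omega)$ and $0<\lambda_1\le\lambda_2\le\cdots$.

Put $P=\partial_t+(-\Delta)^s$. A solution of \eqref{eq:heat} is a function $u$ such that $u-f$ lies in $L^2(0,T;\tilde H^s(\Omega))\cap H^1(0,T;H^{-s}(\Omega))$ and vanishes at $t=0$, and the equation holds in $H^{-s}(\Omega)$ for a.e.\ $t$. We shall see that $u-f$ then belongs to
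\[
X:=\big\{v\in L^2(0,T;\tilde H^s(\Omega))\cap H^1(0,T;L^2(\Omega)):v(0)=0\big\}.
\]

\subsection{Maximum principle}

The following is the usual truncation argument; compare \cite{Ros16,Li22,KMS}.

\begin{lem}[Maximum principle]\label{lem:max}
Let $M\ge0$, and let $w\in f+X$, where $f\in\Cc(W_T)$ and $f\le M$. If $Pw\in L^2(\Omega_T)$ and $Pw\le L|w|$ in $\Omega_T$, then $w\le Me^{Lt}$ a.e.\ in $\Omega_T$.
\end{lem}

\begin{proof}
Let $b(t)=Me^{Lt}$ and $h=(w-b)^+$. The map $z\mapsto(z-b(t))^+$ is nondecreasing, is $1$-Lipschitz and vanishes at $0$. So \eqref{eq:form} gives $h(t)\in H^s(\R^n)$ and $\mathcal E(w(t),h(t))\ge0$ for a.e.\ $t$. Since $h=0$ in $\Omega_T^e$, we have $h(t)\in\tilde H^s(\Omega)$. Where $h>0$ we have $|w|-b=h$, and therefore
\[
\frac12\frac{\mathsf d}{\mathsf dt}\|h\|^2=(\partial_tw-Lb,h)=(Pw-Lb,h)-\mathcal E(w,h)\le L(|w|-b,h)=L\|h\|^2.
\]
As $h(0)=0$, Gr\"onwall's inequality gives $h=0$.
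\end{proof}

\subsection{Well-posedness}

Extend $q$ continuously to all $z\in\R$, constant in $z$ on $z\ge\delta$ and on $z\le-\delta$. This preserves \eqref{eq:Lip}. The solutions of the original problem are exactly those solutions of the extended problem whose values in $\Omega_T$ lie in $I$.

\begin{prop}[Well-posedness]\label{prop:forward}
For every $f\in\Cc(W_T)$ the extended problem \eqref{eq:heat} has a unique solution $u_f$. It belongs to $f+X$, and
\begin{equation}\label{eq:dependence}
\|u_f-u_{\tilde f}\|_{L^\infty(\Omega_T)}\le e^{LT}\|f-\tilde f\|_{L^\infty}\qquad\text{for all }f,\tilde f\in\Cc(W_T).
\end{equation}
Since $u_0=0$, the function $u_f$ solves the original problem when $\|f\|_{L^\infty}<\delta e^{-LT}$.
\end{prop}

\begin{proof}
Let $F=\sum F_k(t)e_k\in L^2(\Omega_T)$. In the eigenbasis, the problem $Pv=F$ with zero initial and exterior data reads $v_k'+\lambda_kv_k=F_k$, $v_k(0)=0$. Thus
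\[
v_k(t)=\int_0^te^{-\lambda_k(t-\tau)}F_k(\tau)\dd\tau.
\]
Young's inequality gives $\|\lambda_kv_k\|_{L^2(0,T)}\le\|F_k\|_{L^2(0,T)}$, hence $\|v_k'\|_{L^2(0,T)}\le2\|F_k\|_{L^2(0,T)}$. So $\mathcal SF:=\sum v_ke_k$ lies in $X$ and is the unique solution. By Minkowski's inequality, $\|\mathcal SF(t)\|\le\int_0^t\|F(\tau)\|\dd\tau$.

Now $u=f+v$ solves \eqref{eq:heat} if and only if $v=-\mathcal S\big((-\Delta)^sf+q(\cdot,v)\big)$. By \eqref{eq:Lip}, the right side is a contraction with constant $1/2$ on $\mathcal C([0,T];L^2(\Omega))$ for the norm $\sup_te^{-2Lt}\|v(t)\|$. This gives existence and uniqueness. For \eqref{eq:dependence}, apply Lemma~\ref{lem:max} to $w=\pm(u_f-u_{\tilde f})$ with $M=\|f-\tilde f\|_{L^\infty}$.
\end{proof}

\section{Antilocality for compactly supported functions}\label{sec:anti}

The next lemma is classical \cite{Rie38}. So is the method of differentiating the kernel and approximating by polynomials; see the discussion in \cite[Section~4]{GSU20}, and \cite{IM20}.

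\begin{lem}[Antilocality]\label{lem:anti}
Let $w\in L^2(\Omega)$, and let $O\subset\Omega^e$ be a nonempty open set. If $\int_\Omega w(y)|x-y|^{-n-2s}\dd y=0$ for all $x\in O$, then $w=0$.
\end{lem}

\begin{proof}
We have $\Delta|x|^{-\alpha}=\alpha(\alpha+2-n)|x|^{-\alpha-2}$ for $x\ne0$, and the coefficient is nonzero when $\alpha>n$. Applying $\Delta_x$ repeatedly gives
\[
\int_\Omega w(y)|x-y|^{-n-2s-2k}\dd y=0,\qquad x\in O,\quad k=0,1,2,\dots.
\]
For fixed $x\in O$, the distance $\rho=|x-y|$ stays in a compact subinterval of $(0,\infty)$. By Weierstrass's theorem, $\rho^{n+2s}e^{-\rho^2}$ is a uniform limit there of polynomials in $\rho^{-2}$. Hence $\int_\Omega w(y)e^{-|x-y|^2}\dd y=0$. Thus the entire function
\[
\mathbb C^n\ni\zeta\longmapsto\int_\Omega e^{2\zeta\cdot y}e^{-|y|^2}w(y)\dd y
\]
vanishes on $O$, and so vanishes identically. Taking $\zeta\in i\R^n$, we see that $e^{-|y|^2}w$, extended by zero, has zero Fourier transform.
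\end{proof}

\section{The inverse problem for the fractional diffusion equation}\label{sec:inverse}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Once $g$ is chosen, $u_j^\epsilon$ will denote the solution from Proposition~\ref{prop:forward} with $q=q_j$ and $f=\epsilon g$.

\smallskip
\textbf{Step 1: A lower bound.} Choose $0\le\psi\in\Cc(\Omega_T)$ with $\psi=1$ on $K$. The function $P\psi+L\psi$ is bounded, and it vanishes for $t$ outside a compact interval $J\subset(0,T)$. Choose $0\le\chi\in\Cc((0,T))$ with $\chi=1$ on $J$, and $0\le\eta\in\Cc(W)$ with $\eta\not\equiv0$. By \eqref{eq:kernel}, $(-\Delta)^s\eta$ is bounded above on $\Omega$ by a negative constant. So for $g=N\chi(t)\eta(x)$ with $N$ large,
\[
P(\psi+g)=P\psi+N\chi\,(-\Delta)^s\eta\le-L\psi\qquad\text{in }\Omega_T.
\]
For $\epsilon\ne0$ of either sign, the function $w=\psi+g-u_1^\epsilon/\epsilon$ lies in $X$. In $\Omega_T$, where $g=0$, it satisfies
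\[
Pw=P(\psi+g)+q_1(\cdot,u_1^\epsilon)/\epsilon\le-L\psi+L|\psi-w|\le L|w|.
\]
Lemma~\ref{lem:max} with $M=0$ gives $w\le0$. In particular,
\begin{equation}\label{eq:lower}
u_1^\epsilon/\epsilon\ge1\qquad\text{a.e. in }K.
\end{equation}

\smallskip
\textbf{Step 2: The solutions coincide.} By \eqref{eq:dependence}, for small $r>0$ and $|\epsilon|\le r$ we have $|u_j^\epsilon|\le\delta/2$ in $\Omega_T$, so both DN-maps are defined at $\epsilon g$. Suppose they agree there. Then for a.e.\ $t$ the function $(u_1^\epsilon-u_2^\epsilon)(t)$ lies in $\tilde H^s(\Omega)$ and its fractional Laplacian vanishes in $V$. By \eqref{eq:kernel} and Lemma~\ref{lem:anti}, $u_1^\epsilon=u_2^\epsilon$. Subtracting the two equations gives
\begin{equation}\label{eq:agree}
q_1(\cdot,u_1^\epsilon)=q_2(\cdot,u_1^\epsilon)\qquad\text{a.e. in }\Omega_T,\quad|\epsilon|\le r.
\end{equation}

\smallskip
\textbf{Step 3: Intermediate values.} Let $D$ be a countable dense subset of $[-r,r]\setminus\{0\}$ containing $\pm r$. After discarding one null set of points $(t,x)$, we may use \eqref{eq:dependence}, \eqref{eq:lower} and \eqref{eq:agree} pointwise for all parameters in $D$. Fix a remaining point $(t,x)\in K$. By \eqref{eq:dependence}, the map $\epsilon\mapsto u_1^\epsilon(t,x)$ is Lipschitz on $D$, so it extends to a continuous function $\gamma$ on $[-r,r]$. By \eqref{eq:agree} and continuity, $q_1(t,x,\cdot)=q_2(t,x,\cdot)$ on the range of $\gamma$. By \eqref{eq:lower}, $\gamma(-r)\le-r$ and $\gamma(r)\ge r$, so this range contains $[-r,r]$.
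\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Cover $\Omega_T$ by countably many compact subsets $K$. Apply Theorem~\ref{thm:local} to each, with $r$ so small that $r\|g\|_{\rm ext}\le\epsilon_0$. Then for a.e.\ $(t,x)\in\Omega_T$ the functions $q_1(t,x,\cdot)$ and $q_2(t,x,\cdot)$ agree in a neighborhood of $0$. This gives \eqref{eq:jet} and, if both are analytic, their equality on $I$.
\end{proof}

\section{Analogous result for the fractional wave equation}\label{sec:wave}

In this section $n=1$, $1/2<s<1$, $\Omega$ is a bounded open set and $P=\partial_t^2+(-\Delta)^s$. For a solution of \eqref{eq:wave} we require $u-f\in L^2(0,T;\tilde H^s(\Omega))\cap H^2(0,T;H^{-s}(\Omega))$. We extend $q$ as before.

For $F\in L^2(\Omega_T)$, the problem $Pv=F$ with zero initial and exterior data has the unique solution
\[
\mathcal SF(t)=\sum_ke_k\int_0^t\frac{\sin(\sqrt{\lambda_k}\,(t-\tau))}{\sqrt{\lambda_k}}F_k(\tau)\dd\tau.
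\]
It lies in $\mathcal C([0,T];\tilde H^s(\Omega))\cap\mathcal C^1([0,T];L^2(\Omega))$, and $\|\mathcal SF(t)\|_{H^s(\R)}\le C\int_0^t\|F(\tau)\|\dd\tau$ by Minkowski's inequality. The contraction argument of Proposition~\ref{prop:forward}, with weight $e^{-2CLt}$, shows that $Pv+q(\cdot,v)=F$ has a unique solution $v_F$ with zero data. Moreover,
\[
\|(v_F-v_{\tilde F})(t)\|_{H^s(\R)}\le C\int_0^t\big(\|F-\tilde F\|+L\|v_F-v_{\tilde F}\|\big)\dd\tau.
\]
Gr\"onwall's inequality and the embedding $H^s(\R)\subset L^\infty(\R)$ give
\begin{equation}\label{eq:wave-dependence}
\|v_F-v_{\tilde F}\|_{L^\infty(\Omega_T)}\le C_0\|F-\tilde F\|_{L^2(\Omega_T)},\qquad C_0=C_0(s,\Omega,T,L).
\end{equation}
The solution of the extended problem \eqref{eq:wave} is $f+v_F$ with $F=-(-\Delta)^sf|_{\Omega_T}$. Since $v_0=0$, it follows that $\Lambda_q^{\rm wave}(f)$ is defined when $C_0\|f\|_{\rm ext}<\delta$.

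There is no maximum principle here, so we replace Step~1 by a density argument in the spirit of \cite{GSU20}.

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
The functions $(-\Delta)^sg|_{\Omega_T}$ with $g\in\Cc(W_T)$ are dense in $L^2(\Omega_T)$. Indeed, let $h$ be orthogonal to all of them. By \eqref{eq:kernel}, Fubini's theorem and continuity in $x$, for a.e.\ $t$ we have $\int_\Omega h(t,y)|x-y|^{-1-2s}\dd y=0$ for all $x\in W$. Lemma~\ref{lem:anti}, whose proof uses no regularity of $\partial\Omega$, gives $h=0$.

Given a compact set $K\subset\Omega_T$, choose $\psi\in\Cc(\Omega_T)$ with $\psi=2$ on $K$. Then choose $g\in\Cc(W_T)$ with $C_0\|P\psi+(-\Delta)^sg\|_{L^2(\Omega_T)}\le1/2$. Let $u_j^\epsilon$ solve \eqref{eq:wave} with $q=q_j$ and $f=\epsilon g$. For $q=q_1$ we have $\epsilon\psi=v_{\tilde F}$ with $\tilde F=\epsilon P\psi+q_1(\cdot,\epsilon\psi)$. Hence \eqref{eq:wave-dependence} yields
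\[
\|u_1^\epsilon/\epsilon-\psi\|_{L^\infty(\Omega_T)}\le\frac12+\frac{C_0}{|\epsilon|}\|q_1(\cdot,\epsilon\psi)\|_{L^2(\Omega_T)}.
\]
The last term tends to $0$ with $\epsilon$, by (Q.2) and (Q.3). So \eqref{eq:lower} holds for all small $\epsilon\ne0$. Steps~2 and~3 of Section~\ref{sec:inverse} now apply, with \eqref{eq:wave-dependence} in place of \eqref{eq:dependence}, and give \eqref{eq:local} for all small $r$. We conclude as in the proof of Theorem~\ref{thm:heat}.
\end{proof}

\begin{thebibliography}{DNPV12}

\bibitem[DNPV12]{DNPV12} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem[GSU20]{GSU20} T. Ghosh, M. Salo and G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE \textbf{13} (2020), 455--475.

\bibitem[IM20]{IM20} J. Ilmavirta and K. M\"onkk\"onen, \emph{Unique continuation of the normal operator of the X-ray transform and applications in geophysics}, Inverse Problems \textbf{36} (2020); arXiv:1909.05585.

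\bibitem[Isa93]{Isa93} V. Isakov, \emph{On uniqueness in inverse problems for semilinear parabolic equations}, Arch. Rational Mech. Anal. \textbf{124} (1993), 1--12.

\bibitem[KU20]{KU20} Y. Kian and G. Uhlmann, \emph{Recovery of nonlinear terms for reaction diffusion equations from boundary measurements}, arXiv:2011.06039.

\bibitem[KMS22]{KMS} P.-Z. Kow, S. Ma and S. K. Sahoo, \emph{An inverse problem for semilinear equations involving the fractional Laplacian}, arXiv:2201.05407.

\bibitem[KLU18]{KLU18} Y. Kurylev, M. Lassas and G. Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. \textbf{212} (2018), 781--857.

\bibitem[LL19]{LL19} R.-Y. Lai and Y.-H. Lin, \emph{Global uniqueness for the fractional semilinear Schr\"odinger equation}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1710.07404.

\bibitem[LLLS21]{LLLS21} M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo, \emph{Inverse problems for elliptic equations with power type nonlinearities}, J. Math. Pures Appl. \textbf{145} (2021), 44--82.

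\bibitem[Li22]{Li22} L. Li, \emph{An inverse problem for a fractional diffusion equation with fractional power type nonlinearities}, Inverse Probl. Imaging \textbf{16} (2022); arXiv:2104.00132.

\bibitem[LL23]{LL23} Y.-H. Lin and H. Liu, \emph{Inverse problems for fractional equations with a minimal number of measurements}, Commun. Anal. Comput. (2023); arXiv:2203.03010.

\bibitem[LTZ24]{LTZ24} Y.-H. Lin, T. Tyni and P. Zimmermann, \emph{Optimal Runge approximation for nonlocal wave equations and unique determination of polyhomogeneous nonlinearities}, arXiv:2408.13869.

\bibitem[McL00]{McL00} W. McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.

\bibitem[Rie38]{Rie38} M. Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged) \textbf{9} (1938), 1--42.

\bibitem[Ros16]{Ros16} X. Ros-Oton, \emph{Nonlocal elliptic equations in bounded domains: a survey}, Publ. Mat. \textbf{60} (2016), 3--26.

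\bibitem[RS14]{RS14} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. \textbf{101} (2014), 275--302.

\end{thebibliography}

\end{document}
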